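\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{setspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\introhead}[1]{\begin{center}\large\textit{#1}\end{center}}

\title{Strictly Monotone Stopping Boundaries in Nonstationary Environments: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
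\maketitle

\begin{abstract}
Why must a decision threshold keep moving when the value of waiting changes over time? Camboni and Durandard (2024) answer this question with regularity theory for obstacle problems and the Hopf boundary lemma. We give a short proof of their main theorem that uses no regularity of the value function at the stopping boundary. Its core is two applications of Dynkin's formula to a parabola. We also show by example that the printed statement needs two corrections, both of which its original proof adopts implicitly.
\end{abstract}

Many economic decisions are taken when a fluctuating state reaches a threshold. This is how agents choose when to stop gathering information,\footnote{E.g., \citet{wald1947,fudenberg2018}.} when to invest or default,\footnote{E.g., \citet{dixit1994,leland1994}.} and when to exercise an option.\footnote{E.g., \citet{jacka1991}.} In a nonstationary environment the threshold may move, and its motion determines how late decisions differ from early ones. \citet{camboni2024}, hereafter CD, study this motion for a general one-dimensional diffusion. Their main theorem (their Theorem 2.1) says that the continuation region strictly shrinks in strictly decreasing environments and strictly expands in strictly increasing ones.

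We make two contributions. (i) We prove this theorem by an elementary argument, with no further assumption on the primitives or on the smoothness of the value function. (ii) We identify two places where the printed statement says more than the original proof establishes, and we show that the literal reading is false at both.

\introhead{Strict Monotonicity: The Argument}

Weak monotonicity is immediate, so the task is to exclude a flat stretch of the stopping boundary. CD do so by studying derivatives of the value function $V$ \emph{at} the boundary. They first show that $V$ solves the Hamilton-Jacobi-Bellman equation in a Sobolev space, which gives smooth fit. They then import a theorem on the continuity of $V_t$ up to the boundary, and use higher interior regularity to differentiate the equation. Finally, the Hopf lemma signs the cross derivative $V_{tx}$ at the boundary, which contradicts smooth fit.

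Our proof uses none of these results. We bound $|V_t|$ from below at \emph{interior} points, by a multiple of the distance to the flat stretch. Integrating in time turns this into a lower bound on $V$ itself, and that bound makes waiting strictly profitable on the stretch. The parabola $x+x^2/\delta$ delivers both the first step and the last. No derivative of $V$ is evaluated at the boundary, and a kink in the stopping payoff needs no separate treatment. The only outside inputs are Dynkin's formula, dynamic programming, and the solvability of a linear equation on a rectangle.

\introhead{Related literature}

Strict monotonicity of free boundaries was first studied with analytic methods; see \citet{friedman1975} and, for the American put, \citet{chen2007}. \citet{deangelis2022} gives a probabilistic proof based on reflecting diffusions, in a setting where the diffusion, payoff, and discount rate do not depend on time. \citet{milazzo2024} allows time-dependent drifts and obtains weak monotonicity. The closest work to ours is CD, whose proof is the only one we know at the present level of generality.

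The tension we exploit, between linear growth of $|V_t|$ and the absence of kinks in $V$, is the one CD exploit, and our ingredients have classical sources. The first step is a barrier argument of the kind that underlies the Hopf lemma \citep{hopf1952,friedman1958}. The last is the test-function argument against convex kinks from the viscosity approach to smooth fit \citep[e.g.,][]{pham2007}. Our representation of $V_t$ is an interior version of a known formula, which \citet{lamberton2024} use up to the boundary when $V$ is continuously differentiable across it. What we add is a way of combining these ideas that makes boundary regularity unnecessary.

\introhead{Organization of the paper}

Section \ref{sec:setting} describes the stopping problem. Section \ref{sec:analysis} states the theorem and explains the argument. Section \ref{sec:examples} specializes it to threshold rules and presents the two counterexamples. The Appendix contains complete proofs.

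\section{Setting}\label{sec:setting}

We adopt the model of CD. A decision-maker (DM) with horizon $T\in(0,\infty]$ observes a diffusion
\[
\mathrm{d}X_s=\mu(s,X_s)\dd s+\sigma(s,X_s)\dd W_s,
\]
driven by a Brownian motion $W$. It lives in an open interval $\cX=(\underline{x},\bar{x})$ and never reaches the endpoints. The DM earns a flow $f(s,X_s)$ while she waits, discounts at rate $r(s,X_s)\ge0$, and collects $g=\max\{g^a,g^b\}$ when she stops. The functions $\mu,\sigma,r,f$ are twice continuously differentiable on $[0,T)\times\cX$, and $\sigma>0$. The payoffs $g^a,g^b$ are nonnegative and twice continuously differentiable on $\cX$.\footnote{CD also require H\"older continuous derivatives for $g^a$ and $g^b$, and at most one zero for $g^a-g^b$. We use neither condition, but our examples satisfy both.}

For the process started at $(t,x)$, write $D_s=\exp\left(-\int_t^s r(u,X_u)\dd u\right)$. The value function is
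\begin{equation}\label{eq:V}
V(t,x)=\sup_{\tau}\,\E_{(t,x)}\left[\int_t^\tau D_s f(s,X_s)\dd s+D_\tau\, g(X_\tau)\right],\tag{$\mathcal{V}$}
\end{equation}
where $\tau$ ranges over stopping times with values in $[t,T]$. As in CD, the pathwise supremum of the payoff over all stopping dates has finite expectation, so that $g\le V<\infty$.

The continuation and stopping regions are the subsets $\cC=\{V>g\}$ and $\cS=\{V=g\}$ of $[0,T)\times\cX$. The $t$-section of $\cC$ is $\cC^t=\{x:(t,x)\in\cC\}$. We write $x^+=\max\{x,0\}$ and
\[
\cA\phi=\phi_t+\tfrac12\sigma^2\phi_{xx}+\mu\phi_x-r\phi .
\]

\section{Analysis and results}\label{sec:analysis}

\subsection{Monotone Environments}

Fix an interval of dates $I=(\underline{t},\bar{t})\subset[0,T)$ and let $\cC_I=\cC\cap(I\times\cX)$. The direct effect of time on the return to waiting is
\[
H=\sigma\sigma_tV_{xx}+\mu_tV_x-r_tV+f_t .
\]

\begin{definition}\label{def:monotone}
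Problem \eqref{eq:V} is \textbf{monotone increasing} (\textbf{decreasing}) on $I$ if $V(\cdot,x)$ is nondecreasing (nonincreasing) on $I$ for every $x\in\cX$. It is \textbf{strictly} so if, in addition, the derivatives $V_t,V_x,V_{xx}$ exist at every point of $\cC_I$ and satisfy there
\begin{align}
&V_t>0\ \text{ and }\ H\ge0 &&\text{in the increasing case,}\tag{IOV}\label{eq:IOV}\\
&V_t<0\ \text{ and }\ H\le0 &&\text{in the decreasing case.}\tag{DOV}\label{eq:DOV}
\end{align}
\end{definition}

Call $B\in\cX\setminus\cC^t$ a \emph{threshold} of $\cC^t$ if $\cC^t$ contains $(B-\epsilon,B)$ or $(B,B+\epsilon)$ for some $\epsilon>0$. Thresholds are the upper and lower stopping boundaries at date $t$. There may be infinitely many of them.

\begin{definition}\label{def:order}\textbf{(Strict set order)}
The region $\cC$ is \textbf{decreasing} on $I$ if $\cC^t\subset\cC^s$ for all $s<t$ in $I$. It is \textbf{strictly decreasing} if, moreover, every threshold of $\cC^t$ lies in the interior of $\cC^s$. Exchanging $\cC^s$ and $\cC^t$ defines \textbf{(strictly) increasing}.
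\end{definition}

\begin{theorem}[Camboni and Durandard]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If \eqref{eq:V} is \textbf{(strictly) monotone decreasing} on $I$, then $\cC$ is \textbf{(strictly) decreasing} on $I$.
\item If \eqref{eq:V} is \textbf{(strictly) monotone increasing} on $I$, then $\cC$ is \textbf{(strictly) increasing} on $I$.
\end{enumerate}
\end{theorem}

\begin{remark}[\textbf{The printed statement}]\label{rem:reading}
Our definitions follow CD's proof in two places where it departs from their printed definitions.

(i) Their Definition 1 has $\sigma_tV_{xx}$ in place of $\sigma\sigma_tV_{xx}$. Their proof differentiates $\sigma^2/2$ and works with the latter.

(ii) Their Definition 2 refers to all points of $\partial\cC^t\cap\cX$. Their proof assumes that the point has an interval of continuation states on one side, that is, that it is a threshold. The two notions differ only at points where infinitely many components of $\cC^t$ accumulate.

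Both corrections are necessary: Examples \ref{ex:sigma} and \ref{ex:accumulate} show that the theorem is false if either is dropped.
\end{remark}

\subsection{Why Thresholds Move}

Both parts of Theorem \ref{thm:main} follow from one observation: if the DM continues on an open rectangle, she also continues on its two sides.

\begin{proposition}\label{prop:sides}
Let \eqref{eq:V} be strictly monotone on $I$, in either direction. Let $J\subset I$ and $K\subset\cX$ be nonempty open intervals with $J\times K\subset\cC$. Then $J\times\{B\}\subset\cC$ for each endpoint $B\in\cX$ of $K$.
\end{proposition}

Intuitively, start the state in $K$ at a small distance $x$ from $B$. With probability at least proportional to $x$, it travels a fixed distance into $K$ before coming back, and there $|V_t|$ is bounded away from zero. The sign of $H$ ensures that nothing along the way offsets this effect, so $|V_t|$ is at least proportional to $x$. Adding up over time, the same is true of the option value $V-g$. Now consider a DM at $B$ who waits until the state has moved by $\eta$. Her expected gain is of order $\eta$ and her expected cost is of order $\eta^2$, so she prefers to wait.

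\section{Applications and Examples}\label{sec:examples}

In CD's applications the DM continues between two boundaries. The thresholds are then all the boundary points in $\cX$, and Theorem \ref{thm:main} reads as follows.

\begin{corollary}
Suppose $\cC^t=(\underline{b}(t),\bar{b}(t))\ne\emptyset$ for all $t\in I$, and let $s<t$ be in $I$. If \eqref{eq:V} is strictly monotone decreasing on $I$, then $\bar{b}(t)<\bar{b}(s)$ whenever $\bar{b}(t)\in\cX$, and $\underline{b}(t)>\underline{b}(s)$ whenever $\underline{b}(t)\in\cX$. If it is strictly monotone increasing, the same holds with $s$ and $t$ exchanged.
\end{corollary}

The next two examples justify Remark \ref{rem:reading} and play no part in the proof of the theorem. In both, $\cX=\mathbb{R}$, $\mu=0$, $g^a=1$, and $g^b=0$. Appendix \ref{app:examples} verifies the claims.

\begin{example}[\textbf{The Factor $\sigma$}]\label{ex:sigma}
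Let $T=10$, $r=0$, $\sigma(t)=2+t$, and $f(t,x)=x^2-\sigma(t)^2(10-t)$. Then $V(t,x)=1+(10-t)x^2$. For $t\in(0,1)$, we have $V_t<0$ on $\cC$ and $\sigma_tV_{xx}+f_t<0$, so CD's printed condition holds. Yet $\cC^t=\mathbb{R}\setminus\{0\}$ at all dates, and the threshold $0$ never moves.
\end{example}

\begin{example}[\textbf{Accumulating Thresholds}]\label{ex:accumulate}
Let $T=\infty$ and $\sigma=r=1$. Define $U(x)=e^{-1/x^2}\sin^2(1/x)$, with $U(0)=0$, and
\[
f(t,x)=1+\alpha(t)U(x)-\tfrac12U''(x).
\]
The problem is strictly monotone decreasing on $(0,\infty)$ if $\alpha(t)=e^{-t}$, and strictly monotone increasing if $\alpha(t)=1-e^{-t}$. In both cases, $0\in\partial\cC^t\setminus\cC^t$ for every $t>0$. Each threshold moves, but the point at which they accumulate does not.
\end{example}

\begin{singlespace}
\end{singlespace}

\appendix

\section{Appendix: Main results}

\subsection{Toolbox}

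A \emph{box} is a compact rectangle $R=[t_1,t_2]\times[x_1,x_2]\subset[0,T)\times\cX$. For the process started at $(t,x)\in R$, the exit time is
\[
\rho=\min\big\{t_2,\ \inf\{s\ge t:X_s\notin(x_1,x_2)\}\big\}.
\]
The exit point $(\rho,X_\rho)$ lies on one of the two \emph{sides} $\{x=x_1\}$ and $\{x=x_2\}$, or on the \emph{end} $\{t=t_2\}$. We use three textbook facts.

\medskip\noindent\textbf{(F1) Dynkin's formula.} If $\phi$ is $C^{1,2}$ on a neighborhood of $R$, then
\[
\E_{(t,x)}\big[D_\rho\,\phi(\rho,X_\rho)\big]=\phi(t,x)+\E_{(t,x)}\int_t^\rho D_s\,\cA\phi(s,X_s)\dd s .
\]

\noindent\textbf{(F2) Dynamic programming} (\citealp[Chapter 3]{shiryaev1978}; \citealp[Section 2]{peskir2006}). We have
\[
V(t,x)\ge\E_{(t,x)}\left[\int_t^\rho D_sf(s,X_s)\dd s+D_\rho V(\rho,X_\rho)\right],
\]
with equality if $R\subset\cC$.

\medskip\noindent\textbf{(F3) The linear Dirichlet problem} \citep[Section 3.4]{friedman1964}. Given continuous data on the sides and end of $R$, there is a function $v$, continuous on $R$ and $C^{1,2}$ in its interior, that takes these values and solves $\cA v+f=0$ in the interior. (The hypotheses hold because, on $R$, the coefficients and $f$ are Lipschitz and $\sigma$ is bounded away from zero.)

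\medskip
The first lemma is routine.\footnote{Part (i) is the argument of \citet[Theorem 2.7.7]{karatzas1998}, and part (ii) is that of \citet{kruse1969}. Part (ii) is there only to avoid assuming that $V$ is continuous.}

\begin{lemma}\label{lem:interior}
(i) If $V$ is continuous on an open set $\mathcal{O}\subset\cC$, then $V\in C^{1,2}(\mathcal{O})$ and $\cA V+f=0$ on $\mathcal{O}$. (ii) If \eqref{eq:V} is strictly monotone on $I$, then $\cC_I$ is open and $V$ is continuous on it.
\end{lemma}

\begin{proof}
(i) On a box $R\subset\mathcal{O}$, let $v$ be given by (F3) with data $V$. Apply (F1) to $v$ on interior boxes increasing to $R$. In the limit, $v$ equals the right side of (F2), so $v=V$ in the interior of $R$.

(ii) Fix $(t,x)\in\cC_I$. Since $V_t(t,x)$ exists, $V(t\pm h,x)\to V(t,x)$ as $h\downarrow0$. For small $h$ we thus have $(t\pm h,x)\in\cC_I$, so $V(t\pm h,\cdot)$ is continuous at $x$. For $|s-t|\le h$, the value $V(s,y)$ lies between $V(t-h,y)$ and $V(t+h,y)$. Letting $(s,y)\to(t,x)$ and then $h\downarrow0$ shows that $V$ is continuous at $(t,x)$. In particular, $V>g$ near $(t,x)$.
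\end{proof}

The second lemma is the only place where the sign of $H$ is used.

\begin{lemma}\label{lem:envelope}
If \eqref{eq:V} is strictly monotone on $I$ and $R\subset\cC_I$ is a box, then
\[
|V_t(t,x)|\ge\E_{(t,x)}\big[D_\rho\,|V_t(\rho,X_\rho)|\big]\qquad\text{for all }(t,x)\in R.
\]
\end{lemma}

\begin{proof}
For small $h>0$, write $\phi^h(t,x)=\phi(t+h,x)$ and $\Delta\phi=(\phi^h-\phi)/h$. By Lemma \ref{lem:interior}, $\cA V+f=0$ on $\cC_I$. Subtracting this equation at dates $t+h$ and $t$ gives, near $R$,
\[
-\cA(\Delta V)=\tfrac12\Delta(\sigma^2)\,V^h_{xx}+(\Delta\mu)\,V^h_x-(\Delta r)\,V^h+\Delta f .
\]
As $h\downarrow0$, the right side tends to $H$ and $\Delta V$ tends to $V_t$, both uniformly on $R$. Applying (F1) to $\Delta V$ and passing to the limit,
\[
V_t(t,x)=\E_{(t,x)}\left[\int_t^\rho D_sH(s,X_s)\dd s+D_\rho V_t(\rho,X_\rho)\right].
\]
By \eqref{eq:IOV} or \eqref{eq:DOV}, the two terms on the right have the same sign.
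\end{proof}

\subsection{Omitted proofs for Section \ref{sec:analysis}}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:sides}}]
Fix $t_0\in J$. Translating or reflecting the state changes neither $V_t$ nor $H$, so we may assume that $B=0$ and that $K$ lies to its right. For small $\delta>0$, let
\[
q_\delta(x)=x+x^2/\delta,\qquad Q_\delta=[t_0-\delta,t_0+3\delta]\times[-\delta,\delta].
\]
On $Q_\delta$ we have $\cA q_\delta\ge\sigma^2/\delta-3|\mu|-2\delta r$. The parabola therefore has two properties:
\begin{equation}\label{eq:q}
q_\delta(x)\le2x^+\ \text{ for }|x|\le\delta,\qquad\text{and}\qquad\min_{Q_\delta}\cA q_\delta\to\infty\ \text{ as }\delta\downarrow0 .
\end{equation}
Fix $\delta\in K$ so small that $Q_\delta\subset J\times\cX$ and $\cA q_\delta\ge2$ on $Q_\delta$. The side $\{x=\delta\}$ of $Q_\delta$ is a compact subset of $\cC_I$, where $V_t$ is continuous and nonzero. So $|V_t|\ge m$ on that side for some $m>0$.

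\medskip\noindent\emph{Step 1: $|V_t|$ grows linearly.} Take $t\in[t_0-\delta,t_0+2\delta]$ and $x\in(0,\delta)$. On the box $[t,t+\delta]\times[x/2,\delta]\subset\cC_I$, consider
\[
\psi(s,y)=q_\delta(y)-q_\delta(x/2)-2(s-t).
\]
Since $r\ge0$, we have $\cA\psi\ge\cA q_\delta-2\ge0$. Moreover, $\psi\le0$ on the side $\{y=x/2\}$ and on the end $\{s=t+\delta\}$, while $\psi\le2\delta$ on the side $\{y=\delta\}$. Hence $|V_t|\ge\frac{m}{2\delta}\psi$ at the exit point. By Lemma \ref{lem:envelope} and (F1),
\[
|V_t(t,x)|\ge\frac{m}{2\delta}\,\E_{(t,x)}\big[D_\rho\,\psi(\rho,X_\rho)\big]\ge\frac{m}{2\delta}\,\psi(t,x)\ge\frac{mx}{4\delta}.
\]

\noindent\emph{Step 2: so does $V-g$.} For $t\in[t_0,t_0+\delta]$, integrate this bound over $[t,t+\delta]$ in the decreasing case and over $[t-\delta,t]$ in the increasing case. We obtain $V(t,x)\ge V(t\pm\delta,x)+mx/4$, with the corresponding sign. Because $V\ge g$ everywhere,
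\begin{equation}\label{eq:kink}
V(t,x)\ge g(x)+\frac m4\,x^+\qquad\text{on }[t_0,t_0+\delta]\times(-\delta,\delta).
\end{equation}

\noindent\emph{Step 3: waiting pays.} Choose $i\in\{a,b\}$ with $g^i(0)=g(0)$. For $\eta\in(0,\delta)$, consider $\phi=g^i+\frac m8q_\eta$ on the box $[t_0,t_0+\eta]\times[-\eta,\eta]$. By \eqref{eq:q} and \eqref{eq:kink}, $\phi\le V$ on this box. Since $\cA g^i+f$ is bounded on $Q_\delta$, \eqref{eq:q} also gives $\cA\phi+f>0$ on the box once $\eta$ is small. Start the process at $(t_0,0)$, so that $\rho>t_0$. By (F2) and (F1),
\begin{align*}
V(t_0,0)&\ge\E_{(t_0,0)}\left[\int_{t_0}^\rho D_sf(s,X_s)\dd s+D_\rho\,\phi(X_\rho)\right]\\
&=g(0)+\E_{(t_0,0)}\int_{t_0}^\rho D_s\,(\cA\phi+f)(s,X_s)\dd s\;>\;g(0).
\end{align*}
Thus $(t_0,0)\in\cC$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $s<t$ be in $I$ and suppose the problem is decreasing. Then $V(s,\cdot)\ge V(t,\cdot)$, so $\cC^t\subset\cC^s$. In the strict case, let $B$ be a threshold of $\cC^t$. It is an endpoint of an open interval $K\subset\cC^t$, and $(s,t)\times K\subset\cC$ by weak monotonicity. Proposition \ref{prop:sides} gives $B\in\cC^u\subset\cC^s$ for any $u\in(s,t)$. Finally, $\cC^s$ is open by Lemma \ref{lem:interior}. If the problem is increasing, exchange $\cC^s$ and $\cC^t$.
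\end{proof}

\section{Appendix: Examples}\label{app:examples}

\begin{proof}[\textbf{Verification of Example \ref{ex:sigma}}]
The function $v(t,x)=1+(10-t)x^2$ solves $\cA v+f=0$. By It\^o's formula, a stopping time $\tau$ yields $v(t,x)-\E_{(t,x)}[(10-\tau)X_\tau^2]$. This is largest for $\tau=10$, so $V=v$ and $V_t=-x^2$. For $t\in(0,1)$,
\[
\sigma_tV_{xx}+f_t=(2+t)^2-2(1+t)(10-t)<9-18<0 .
\]
By contrast, $H=\sigma^2>0$, so there is no conflict with Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[\textbf{Verification of Example \ref{ex:accumulate}}]
The function $U$ is smooth, nonnegative, and bounded, with bounded derivatives. Measuring time from $t$,
\begin{equation}\label{eq:exV}
V(t,x)=1+\sup_\tau\,\E\int_0^\tau e^{-s}\Big(\alpha(t+s)U-\tfrac12U''\Big)(x+W_s)\dd s .
\end{equation}
So $V$ is Lipschitz, and it is monotone in $t$ in the same direction as $\alpha$. Since $\alpha\le1$, It\^o's formula bounds the expectation in \eqref{eq:exV} by $U(x)-\E[e^{-\tau}U(x+W_\tau)]$. Thus $V\le1+U$. In particular, $U>0$ on $\cC$ and $0\notin\cC^t$.

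Between its zeros $1/((k+1)\pi)$ and $1/(k\pi)$, the function $U$ has a maximum $x_k$, where $U>0$ and $U''\le0$. For $t>0$, the integrand in \eqref{eq:exV} is then initially positive when $x=x_k$, so waiting until the exit from a small box is profitable. Hence $x_k\in\cC^t$. As $x_k\to0$, we get $0\in\partial\cC^t$.

It remains to check \eqref{eq:IOV} or \eqref{eq:DOV}. By Lemma \ref{lem:interior}(i), $V$ is $C^{1,2}$ on $\cC$ for $t>0$, and $H=\alpha'U$ has the required sign. At such a point $(t,x)$, let $\tau>0$ be the time until the first entry into $\cS$, which is optimal in \eqref{eq:exV}. As a function of the initial date, the payoff from this fixed $\tau$ touches $V(\cdot,x)$ from below at $t$. Therefore
\[
V_t(t,x)=\E\int_0^\tau e^{-s}\alpha'(t+s)\,U(x+W_s)\dd s .
\]
Because $U(x)>0$, this is nonzero and has the sign of $\alpha'$.
\end{proof}

\end{document}
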